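\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\sfli}{sfli}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\fa}{\mathfrak{a}}
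\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Residue fields and the Gedrich--Gruenberg equality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Constructible topology, flat cotorsion module, Gabriel
  dimension, injective dimension, residue field}

\subjclass[2020]{13D05; 16E10}

\begin{abstract}
  Gedrich and Gruenberg asked if the injective dimensions of the
  projective modules over a ring have the same supremum as the
  projective dimensions of the injective modules. The answer is no in
  general and unknown for commutative rings. We show that it is yes
  for commutative rings with Gabriel dimension whose singular primes
  form a noetherian space; no coherence or cardinality condition is
  imposed. The question for arbitrary commutative rings is not settled
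  here.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A commutative noetherian ring is Gorenstein of finite Krull dimension
precisely when its projective modules have finite injective dimension,
and also precisely when its injective modules have finite projective
dimension. For any ring $R$, Gedrich and Gruenberg \cite{GG} measure
these two properties by
\begin{equation*}
  \silp R = \sup\{\id_R P \mid P \text{ projective}\}
  \quad\text{and}\quad
  \spli R = \sup\{\pd_R E \mid E \text{ injective}\}\:.
\end{equation*}
They show that the invariants agree if both are finite, and they ask
if one can be finite without the other. Chen and Ding \cite{CD}
recently found a noncommutative algebra with $\silp R = 1$ and
$\spli R = \infty$. What happens over commutative rings?

Dalezios and Emmanouil \cite{DE} prove $\silp R \le \spli R$ for every
commutative ring. The known cases of the opposite inequality rest on
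finiteness conditions on syzygies or on products of flat modules. It
is due to Jensen \cite{Je72} for noetherian rings, to Emmanouil
\cite{Em10} for $\aleph_0$-noetherian rings, and to Dai and Zhang
\cite{DZ} for $\aleph_1$-coherent rings. Chatzistavridis and Emmanouil
treat weakly coherent rings; see the account in \cite{CD}. A theorem
of Zhang and Dai \cite[Theorem~2.6]{ZD} yields the inequality whenever
finitely presented modules have resolutions by $\aleph_m$-generated
free modules for some $m<\omega$. Their examples show that the passage
from Ext to Tor on which this rests breaks down at $\aleph_\omega$.

We fall short of a full answer, but we reach rings with syzygies of
arbitrary size. Call a prime ideal $\fp$ \emph{regular} if its residue
field $\kappa(\fp)$ has finite flat dimension over $R$, and
\emph{singular} otherwise. A special case (\ref{cor:cases}) of the
main result is

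\begin{theorema}
  Let $R$ be a commutative ring with Gabriel dimension. If the
  singular primes form a noetherian subspace of $\Spec R$, then
  $\silp R = \spli R$ holds.
\end{theorema}

\noindent
The general version (\ref{thm:main}) imposes conditions only along a
closed set $V(\fa)$, with $\fa$ finitely generated, and lets the ring
be, for example, $\aleph_m$-coherent away from it.

The strategy is to embed every residue field into a module of finite
flat dimension. For noetherian rings this way of bounding finite
injective dimensions goes back to Bass \cite{Ba}. We show
(\ref{prp:koszul}) that such an embedding exists, over any commutative
ring, at each prime that is minimal over a finitely generated ideal.
At other primes it need not exist (\ref{exa:wedge}), and there the
finiteness of $\silp R$ has to be put to work. The main step
(\ref{thm:limit}) does so, and it holds without Gabriel dimension:

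\begin{theoremb}
  Let $R$ be a commutative ring with $\silp R<\infty$ and $Y$ a set of
  regular primes. If the closure of $Y$ in the constructible topology
  is $Y \cup \{\fp\}$, then $\fp$ is regular.
\end{theoremb}

When every prime is minimal over a finitely generated ideal, a weaker
hypothesis than finiteness of $\silp R$ suffices: Over such a ring
with Gabriel dimension, the injective dimensions of the flat cotorsion
modules determine the supremum of the flat dimensions of the injective
modules (\ref{thm:fc}).

\section{Flat cotorsion modules of finite injective dimension}

\noindent
Throughout, $R$ is a commutative ring. The supremum of the flat
dimensions of the injective $R$-modules is denoted $\sfli R$. A module
$N$ is \emph{cotorsion} if $\Ext^1_R(F,N)=0$ holds for every flat
module $F$; the higher Ext groups then vanish too. In this section we
reduce the Gedrich--Gruenberg equality to an embedding property.

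\begin{remark}
  \label{rmk:silp}
  Assume that $n=\silp R$ is finite. If $M$ has finite projective
  dimension $d$, then $\Ext^d_R(M,P)\ne 0$ holds for some projective
  module $P$, so one has $d \le n$. By a result of Jensen
  \cite[Proposition~6]{Je70}, such a bound on the finite projective
  dimensions forces flat modules to have finite projective dimension.
  Moreover, the cokernel of a monomorphism between modules of
  injective dimension at most $n$ has injective dimension at most
  $n$. Thus every module $L$ of finite flat dimension satisfies
  \begin{equation*}
    \fd_R L \le \pd_R L \le n \quad\text{and}\quad \id_R L \le n\:.
  \end{equation*}
\end{remark}

\begin{remark}
  \label{rmk:res}
  Bican, El Bashir, and Enochs \cite{BEE} show that every module is a
  quotient of a flat module by a cotorsion submodule and embeds into a
  cotorsion module with flat cokernel. A cotorsion module $N_0$
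  therefore gives rise to exact sequences
  \begin{equation}
    \label{eq:res}
    0 \lra N_{j+1} \lra C_j \lra N_j \lra 0 \qquad (j \ge 0)
  \end{equation}
  with $N_j$ cotorsion and $C_j$ flat and cotorsion. For every
  cotorsion module $N$, dimension shifting yields
  \begin{equation}
    \label{eq:shift}
    \Ext^i_R(N_j,N) \cong \Ext^{i+j}_R(N_0,N) \qquad (i \ge 1)\:.
  \end{equation}
\end{remark}

\begin{definition}
  We say that $R$ has \emph{enough modules of finite flat dimension}
  if every nonzero $R$-module has a nonzero submodule that embeds into
  a module of finite flat dimension.
\end{definition}

\begin{lemma}
  \label{lem:top}
  Assume that $R$ has enough modules of finite flat dimension. If $N$
  has finite injective dimension $d\ge 1$, then $\Ext^d_R(L,N)\ne 0$
  holds for some module $L$ of finite flat dimension.
\end{lemma}

\begin{proof}
  Suppose that $\Ext^d_R(-,N)$ vanishes on all modules of finite flat
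  dimension. As $\Ext^{d+1}_R(-,N)$ is zero, it then vanishes on their
  submodules. By assumption and transfinite recursion, every module is
  the union of a continuous chain whose consecutive quotients are such
  submodules. Eklof's lemma \cite[Lemma~1]{ET}, applied to a
  $(d-1)$st cosyzygy of $N$, now shows that $\Ext^d_R(-,N)$ is zero.
  This contradicts $\id_R N=d$.
\end{proof}

The last step of the next proof is modeled on the known relation
between $\silp R$, $\spli R$, and the finitistic injective dimension;
see \cite[Theorem~1.18]{CELTW}. As in the theory of Christensen,
Estrada, and Thompson \cite{CET}, flat cotorsion modules take the
place of projective ones.

\begin{theorem}
  \label{thm:criterion}
  Assume that $R$ has enough modules of finite flat dimension, and let
  $n\ge 0$ be an integer. If every flat cotorsion module has injective
  dimension at most $n$, then $\sfli R \le n$ holds.
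\end{theorem}

\begin{proof}
  We first show that a module $L$ of finite flat dimension $d \ge 1$
  has $d \le n$. Embed $L$ into a cotorsion module $N_0$ with flat
  cokernel; one has $\fd_R N_0=d$. In \eqref{eq:res} the module $N_d$
  is then flat and cotorsion while $N_{d-1}$ is not flat, so the
  sequence with $j=d-1$ does not split. By \eqref{eq:shift} one gets
  \begin{equation*}
    \Ext^d_R(N_0,N_d) \cong \Ext^1_R(N_{d-1},N_d) \ne 0\:,
  \end{equation*}
  whence $d \le \id_R N_d \le n$.

  Next, let $N$ be a cotorsion module of finite injective dimension.
  For $L$ of finite flat dimension, the bound just proved yields
  $\Ext^i_R(L,N)=0$ for $i>n$. By Lemma~\ref{lem:top} one therefore
  has $\id_R N \le n$.

  Finally, let $N_0$ be injective and consider the sequences
  \eqref{eq:res}. By induction on $j$, each cotorsion module $N_j$ has
  finite injective dimension, so $\id_R N_j \le n$ holds for all $j$.
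  For $i \ge 1$ and $j \ge 0$, the isomorphism \eqref{eq:shift} gives
  $\Ext^i_R(N_n,C_j) \cong \Ext^{i+n}_R(N_0,C_j)=0$. Dimension
  shifting in the second variable now yields
  \begin{equation*}
    \Ext^1_R(N_n,N_{n+1}) \cong \Ext^{n+1}_R(N_n,N_{2n+1}) = 0\:.
  \end{equation*}
  Thus $N_n$ is a direct summand of $C_n$, and $\fd_R N_0 \le n$
  holds.
\end{proof}

\begin{corollary}
  \label{cor:criterion}
  If $R$ has enough modules of finite flat dimension, then one has
  $\spli R \le \silp R$.
\end{corollary}

\begin{proof}
  One can assume that $n=\silp R$ is finite. Flat modules have
  injective dimension at most $n$ by Remark~\ref{rmk:silp}, so
  injective modules have finite flat dimension by the theorem. By the
  same remark, they have projective dimension at most $n$.
\end{proof}

\section{Primes that are minimal over a finitely generated ideal}

\noindent
Over a noetherian local ring, the top homology of a Koszul complex on
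generators of the maximal ideal has nonzero socle. In general one has
only generators up to radical, and the socle may vanish. It can be
restored by tensoring with a flat module.

\begin{lemma}
  \label{lem:socle}
  Let $(R,\fm)$ be local and $H$ a nonzero module on which every
  element of $\fm$ acts nilpotently. There is a flat module $G$ such
  that $H \otimes_R G$ has a submodule isomorphic to $R/\fm$.
\end{lemma}

\begin{proof}
  Fix $u \ne 0$ in $H$. For a finitely supported function
  $\sigma\colon \fm \to \mathbb{N}$ set
  $\pi(\sigma)=\prod_{x\in\fm}x^{\sigma(x)}$. Let $\Sigma$ be the set
  of all functions $e\colon \fm \to \mathbb{N}$ such that
  $\pi(\sigma)u \ne 0$ holds for every finitely supported
  $\sigma \le e$; it contains the zero function. For each $x$ the
  values $e(x)$ with $e \in \Sigma$ are bounded, as $x$ acts
  nilpotently. The pointwise maximum of a chain in $\Sigma$ hence
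  exists, and it belongs to $\Sigma$. By Zorn's lemma, $\Sigma$ has a
  maximal element $e$.

  The finitely supported functions $\sigma \le e$ form a directed set.
  Attach a copy of $R$ to each of them, with multiplication by
  $\pi(\tau-\sigma)$ as the transition map for $\sigma \le \tau$, and
  let $G$ be the direct limit. The module $G$ is flat, and
  $H \otimes_R G$ is the corresponding direct limit of copies of $H$.
  Let $v$ be the image in it of the element $u$ from the copy indexed
  by $\sigma=0$. One has $v \ne 0$ because $e$ belongs to $\Sigma$.

  Let $y \in \fm$. Raising the value of $e$ at $y$ by one produces a
  function outside $\Sigma$, so there is a finitely supported
  $\sigma \le e$ with $y\,\pi(\sigma)u=0$. That is, $yv=0$ holds. Thus
  $Rv$ is isomorphic to $R/\fm$.
\end{proof}

\begin{proposition}
  \label{prp:koszul}
  If a prime $\fp$ is minimal over a finitely generated ideal, then
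  $\kappa(\fp)$ embeds into an $R$-module of finite flat dimension.
\end{proposition}

\begin{proof}
  Flat $R_\fp$-modules are flat over $R$, so one can assume that $R$
  is local and that its maximal ideal $\fp$ is the radical of an ideal
  $J=(x_1,\ldots,x_s)$. Let $K$ be the Koszul complex on these
  generators. As $\mathrm{H}_0(K)=R/J$ is nonzero, there is a largest
  $t$ for which $H=\mathrm{H}_t(K)$ is nonzero. The module
  $L=\Coker(K_{t+1}\to K_t)$ contains $H$ and has the free resolution
  \begin{equation*}
    0 \lra K_s \lra \cdots \lra K_{t+1} \lra K_t \lra L \lra 0\:.
  \end{equation*}
  Since $J$ annihilates $H$, Lemma~\ref{lem:socle} provides a flat
  module $G$ and embeddings
  $\kappa(\fp) \hookrightarrow H \otimes_R G \hookrightarrow L
  \otimes_R G$. The last module has flat dimension at most $s-t$.
\end{proof}

\begin{remark}
  \label{rmk:gabriel}
  An \emph{associated prime} of a module $M$ is a prime $\fp$ such
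  that $R/\fp$ embeds into $M$. Over a commutative ring with Gabriel
  dimension every nonzero module has an associated prime; see Gordon
  and Robson \cite{GR}. This is the only property of Gabriel dimension
  that we use.
\end{remark}

\begin{theorem}
  \label{thm:fc}
  Assume that every nonzero $R$-module has an associated prime and
  that every prime is minimal over a finitely generated ideal. There
  is an equality
  \begin{equation*}
    \sfli R = \sup\{\id_R C \mid C \text{ is flat and cotorsion}\}\:.
  \end{equation*}
\end{theorem}

\begin{proof}
  ``$\le$'': As $R/\fp$ is contained in $\kappa(\fp)$,
  Proposition~\ref{prp:koszul} shows that $R$ has enough modules of
  finite flat dimension. Now apply Theorem~\ref{thm:criterion}.

  ``$\ge$'': This holds over every commutative ring. If $n=\sfli R$ is
  finite, then every module has Gorenstein flat dimension at most $n$
  by \cite[Theorem~5.3]{Em12}. By \cite[Corollary~4.12]{SS} one has
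  $\Ext^i_R(G,C)=0$ for $i \ge 1$ when $G$ is Gorenstein flat and $C$
  is flat and cotorsion. Dimension shifting gives $\id_R C \le n$.
\end{proof}

\section{Limits of regular primes}

\noindent
The \emph{constructible topology} on $\Spec R$ has as a basis the sets
$V(a_1,\ldots,a_s)\cap D(b)$; see Hochster \cite{Ho}. In this topology
the sets $V(a)$ and $D(a)$ are both open and closed. In this section,
\emph{closed} and \emph{closure} refer to the constructible topology.

Over a ring that is not coherent, a product of flat modules need not
be flat. Products of residue fields are better behaved.

\begin{lemma}
  \label{lem:product}
  Let $W \subseteq \Spec R$ be closed. If $\fd_R \kappa(\fq) \le n$
  holds for all $\fq \in W$, then $B=\prod_{\fq \in W}\kappa(\fq)$ has
  flat dimension at most $n$ over $R$.
\end{lemma}

\begin{proof}
  Let $\fn$ be a maximal ideal of the ring $B$. As $B$ is von Neumann
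  regular, $B_\fn$ is a field; denote by $\fq$ the kernel of
  $R \to B_\fn$. We claim that $\fq$ belongs to $W$. If not, then some
  set $V(a_1,\ldots,a_s)\cap D(b)$ contains $\fq$ and misses $W$. In
  each factor of $B$, either $b$ is zero or one of the elements $a_i$
  is a unit, so $b$ belongs to $(a_1,\ldots,a_s)B$. The elements $a_i$
  vanish in $B_\fn$, and hence so does $b$, which contradicts
  $b \notin \fq$.

  Thus $B_\fn$ is a direct sum of copies of $\kappa(\fq)$ for a prime
  $\fq \in W$. For every $R$-module $M$ and $i>n$ one gets
  $\Tor^R_i(M,B)_\fn \cong \Tor^R_i(M,B_\fn)=0$. Since $\fn$ was
  arbitrary, the $B$-module $\Tor^R_i(M,B)$ is zero.
\end{proof}

The next proof presents a $\kappa(\fp)$-vector space as the quotient
of a module of finite injective dimension by one of finite flat
dimension.

\begin{theorem}
  \label{thm:limit}
  Assume that $\silp R$ is finite. If $Y$ is a set of regular primes
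  with closure $Y \cup \{\fp\}$, then $\fp$ is regular.
\end{theorem}

\begin{proof}
  Set $n = \silp R$; one can assume that $\fp$ is not in $Y$. By
  Remark~\ref{rmk:silp}, each module $\kappa(\fq)$ with $\fq \in Y$
  has flat dimension and injective dimension at most $n$. In
  particular, the ring $B=\prod_{\fq \in Y}\kappa(\fq)$ satisfies
  $\id_R B \le n$.

  The subsets $W$ of $Y$ that are closed in $\Spec R$ form a directed
  family. Consider the ideal
  \begin{equation*}
    B_0 = \bigcup_W \, \prod_{\fq \in W}\kappa(\fq)
  \end{equation*}
  of elements of $B$ that vanish outside one of them. By
  Lemma~\ref{lem:product} it is a directed union of $R$-modules of
  flat dimension at most $n$, so one has $\fd_R B_0 \le n$.
  Remark~\ref{rmk:silp} yields $\id_R B_0 \le n$, and therefore
  $\id_R (B/B_0) \le n$.

  We argue that $B/B_0$ is a nonzero $\kappa(\fp)$-algebra. It is
  nonzero because $Y$ is not closed. For $a \in \fp$ the set
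  $Y \cap D(a) = (Y\cup\{\fp\})\cap D(a)$ is closed, so $a$ maps to
  zero in $B/B_0$. For $a \notin \fp$ the set
  $Y \cap V(a) = (Y\cup\{\fp\})\cap V(a)$ is closed, and $a$ is a unit
  in all factors outside this set, so $a$ maps to a unit in $B/B_0$.

  It follows that $\kappa(\fp)$ is a direct summand of the $R$-module
  $B/B_0$, whence $\id_R \kappa(\fp) \le n$ holds. The character
  module $\Hom_{\mathbb{Z}}(\kappa(\fp),\mathbb{Q}/\mathbb{Z})$ is a
  $\kappa(\fp)$-vector space and thus a direct summand of a product of
  copies of $\kappa(\fp)$. Consequently one has
  \begin{equation*}
    \fd_R \kappa(\fp) =
    \id_R \Hom_{\mathbb{Z}}(\kappa(\fp),\mathbb{Q}/\mathbb{Z}) \le n\:.
    \qedhere
  \end{equation*}
\end{proof}

One example shows that neither Proposition~\ref{prp:koszul} nor
Theorem~\ref{thm:limit} holds without its finiteness hypothesis.

\begin{example}
  \label{exa:wedge}
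  Let $k$ be a field and $I$ an infinite set. Let $R$ be the
  localization of $k[x_i \mid i \in I]/(x_ix_j \mid i \ne j)$ at the
  ideal generated by the variables. Its primes are the maximal ideal
  $\fm=\bigoplus_i Rx_i$ and the minimal primes
  $\fp_i=\bigoplus_{j\ne i}Rx_j$, and one has $Rx_i \cong R/\fp_i$.
  The primes $\fp_i$ are regular, and $\fm$ is the only other point in
  their closure. We show that $k$ embeds into no module $L$ of finite
  flat dimension.

  For $d \ge 1$ there are isomorphisms
  \begin{equation*}
    \Tor^R_{d+1}(R/\fp_i,L) \cong
    \bigoplus_{j \ne i}\Tor^R_d(R/\fp_j,L)\:,
  \end{equation*}
  so finiteness of $\fd_R L$ forces $\Tor^R_1(R/\fp_i,L)=0$ for all
  $i$. Every element of $\fm \otimes_R L$ lies in some summand
  $\fp_i \otimes_R L$, so $\fm \otimes_R L \to L$ is injective, and
  the sum $\fm L=\sum_i x_iL$ is direct. If $u \in L$ is annihilated
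  by $\fm$, then $x_i \otimes u$ is zero in
  $Rx_i \otimes_R L \cong L/\fp_iL$ for every $i$. Thus $u$ belongs to
  $\bigcap_i \fp_iL=0$.
\end{example}

\section{The Gedrich--Gruenberg equality}

\noindent
We now combine the two ways of embedding a residue field and prove
Theorem~A.

\begin{definition}
  A prime $\fp$ is \emph{finitely isolated} if it contains a finitely
  generated ideal $J$ such that every prime $\fq$ with
  $J \subseteq \fq \subsetneq \fp$ is regular.
\end{definition}

\begin{proposition}
  \label{prp:isolated}
  Assume that $\silp R$ is finite. A finitely isolated prime $\fp$ is
  regular or minimal over a finitely generated ideal. In either case,
  $\kappa(\fp)$ embeds into a module of finite flat dimension.
\end{proposition}

\begin{proof}
  By Proposition~\ref{prp:koszul} only the first assertion needs
  proof. Assume that $\fp$ is not minimal over any finitely generated
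  ideal. With $J$ as in the definition, the set
  $Y=\{\fq \mid J \subseteq \fq \subsetneq \fp\}$ consists of regular
  primes, and
  \begin{equation*}
    Y \cup \{\fp\} = \bigcap_{a \in J}V(a) \cap
    \bigcap_{b \notin \fp}D(b)
  \end{equation*}
  is closed in the constructible topology. Let
  $V(a_1,\ldots,a_s)\cap D(b)$ be a neighborhood of $\fp$. As $\fp$ is
  not minimal over $J+(a_1,\ldots,a_s)$, this ideal is contained in a
  prime $\fq \subsetneq \fp$, and $\fq$ belongs to both $Y$ and the
  neighborhood. Thus the closure of $Y$ is $Y\cup\{\fp\}$, and $\fp$
  is regular by Theorem~\ref{thm:limit}.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $\fa=(a_1,\ldots,a_r)$, with $r \ge 0$, be an ideal of $R$ such
  that the following conditions are satisfied.
  \begin{enumerate}
  \item[\rm(a)] Every nonzero $R/\fa$-module has an associated prime.
  \item[\rm(b)] Every prime of $R$ that contains $\fa$ is finitely
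    isolated.
  \item[\rm(c)] One has $\silp R[a_i^{-1}]=\spli R[a_i^{-1}]$ for
    $1 \le i \le r$.
  \end{enumerate}
  The equality $\silp R=\spli R$ then holds.
\end{theorem}

\begin{proof}
  Since $\silp R \le \spli R$ holds by \cite{DE}, one can assume that
  $n=\silp R$ is finite. By Corollary~\ref{cor:criterion} it suffices
  to show that $R$ has enough modules of finite flat dimension.

  Set $R_i=R[a_i^{-1}]$. A projective $R_i$-module $P$ is flat over
  $R$, so Remark~\ref{rmk:silp} gives $\id_R P \le n$. The
  isomorphisms $\Ext^j_{R_i}(N,P)\cong\Ext^j_R(N,P)$ for $R_i$-modules
  $N$ now yield $\silp R_i \le n$. It follows from (c) that injective
  $R_i$-modules have finite flat dimension over $R_i$ and hence over
  $R$.

  Let $M$ be a nonzero $R$-module and consider the canonical map
  \begin{equation*}
    M \lra \bigoplus_{i=1}^r M[a_i^{-1}]\:.
  \end{equation*}
  If it is injective, then $M$ embeds into a direct sum
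  $\bigoplus_{i=1}^r E_i$ with $E_i$ injective over $R_i$, and this
  sum has finite flat dimension. Otherwise $M$ has a nonzero element
  that is annihilated by a power of $\fa$, and therefore one that is
  annihilated by $\fa$. By (a) there is then an embedding of $R/\fp$
  into $M$ for a prime $\fp \supseteq \fa$. By (b) and
  Proposition~\ref{prp:isolated}, the submodule $R/\fp$ of
  $\kappa(\fp)$ embeds into a module of finite flat dimension.
\end{proof}

Condition (c) is void for $r=0$. By \cite{DE} and
\cite[Theorem~2.6]{ZD} it is satisfied if, for some $m<\omega$,
finitely presented modules over the rings $R[a_i^{-1}]$ have
resolutions by $\aleph_m$-generated free modules; see also
Remark~\ref{rmk:silp}. Denote by $\Sing R$ the set of singular primes
with the Zariski topology.

\begin{corollary}
  \label{cor:cases}
  Assume that every nonzero $R$-module has an associated prime; for
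  example, that $R$ has Gabriel dimension. One has $\silp R=\spli R$
  in each of the following cases.
  \begin{enumerate}
  \item[\rm(1)] The space $\Sing R$ is noetherian; for example,
    $\Spec R$ is noetherian.
  \item[\rm(2)] Every prime is minimal over a finitely generated
    ideal.
  \item[\rm(3)] The ring $R$ is reduced of Krull dimension at most
    one.
  \end{enumerate}
\end{corollary}

\begin{proof}
  To apply the theorem with $r=0$, we verify that every prime $\fp$ is
  finitely isolated. In case (1), choose a finitely generated ideal
  $J \subseteq \fp$ for which $V(J)\cap\Sing R$ is minimal. This set
  then equals $V(\fp)\cap\Sing R$, so it contains no prime
  $\fq \subsetneq \fp$. In case (2), take an ideal $J$ over which
  $\fp$ is minimal. In case (3), take $J=0$: A prime
  $\fq \subsetneq \fp$ is minimal, so $\kappa(\fq)=R_\fq$ is flat.
\end{proof}

\begin{example}
  The corollary applies to rings that are not $\aleph_m$-coherent for
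  any $m<\omega$. Let $K/k$ be a field extension of degree at least
  $\aleph_\omega$ and set $R=k+tK[[t]]$. Its primes are $0$ and
  $\fm=tK[[t]]$, and one has $\fm^2 \subseteq tR$. A nonzero module is
  thus torsion-free or has nonzero socle, so it has an associated
  prime. For $u \in K\setminus k$ the kernel of
  $(t,ut)\colon R^2 \to R$ is isomorphic to $\fm$, which requires
  $[K:k]$ generators.

  The ring in Example~\ref{exa:wedge} has only one singular prime, and
  that prime is not minimal over a finitely generated ideal. A module
  over it is annihilated by $\fm$ or contains a nonzero module over
  one of the noetherian rings $R/\fp_i$, so nonzero modules have
  associated primes. This ring does not have enough modules of finite
  flat dimension, and the ideal $\fp_i=(0:x_i)$ requires $|I|$
  generators. It falls under the corollary by way of
  Theorem~\ref{thm:limit}, which shows that $\silp R$ is infinite.
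\end{example}

We close with a description of what is left open. By
Corollary~\ref{cor:cases} and its proof, a commutative ring with
$\silp R<\spli R$ must have one of two features: a nonzero module
without associated primes, or a prime $\fp$ such that every finitely
generated ideal inside $\fp$ lies in a singular prime
$\fq \subsetneq \fp$. We do not know how to exclude either
possibility.

\end{document}
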